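# The Maximum Mass of Axion Stars through Second Relativistic Order: An Analytic Accuracy Map for General Even Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The error of the Schrödinger–Poisson (SP) maximum mass of axion stars has recently been mapped numerically for a quartic potential. We derive this map analytically for any even potential with an attractive quartic term. With $\delta=1/|\tilde\lambda|$ the inverse dimensionless quartic coupling, the ratio of the SP to the general-relativistic (GR) maximum mass is $1+c_1\delta+c_2\delta^2+O(\delta^3)$. We give exact expressions for $c_1$ and $c_2$ in terms of the Newtonian solutions. We prove a monotonicity property of the marginal mode and obtain from it a lower bound on $c_1$, which is positive for the quartic, cosine and QCD potentials. A variational evaluation gives $(c_1,c_2)\simeq(3.75,-0.6)$, $(3.28,3.3)$ and $(4.25,-4.0)$ for these three cases. The quartic formula contains no fitted parameter and reproduces the published full-GR masses to 0.1% for $|\tilde\lambda|\ge10$. At $|\tilde\lambda|=10$ its error is ten times smaller than that of the numerically solved second-order effective theory.

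## I. Introduction

Axion dark matter is a highly occupied real scalar field that can bind into long-lived oscillating stars. If the self-interaction is attractive, dilute stars exist only up to a maximum mass. This mass sets the threshold for collapse and for the signals associated with it.

In the SP description the maximum mass is [1–3]

$$M_{\rm SP}=A\sqrt\delta\,\frac{M_{\rm Pl}^2}{m},\qquad A=50.893,\qquad \delta=\frac{1}{|\tilde\lambda|}=\frac{f_a^2}{\gamma M_{\rm Pl}^2}. \tag{1}$$

Here $M_{\rm Pl}$ is the reduced Planck mass and the quartic coupling is $-\gamma m^2/f_a^2$.

Several approaches go beyond Eq. (1). Fodor, Forgács and Mezei developed a small-amplitude expansion at fixed coupling, in which the self-interaction is subleading [4]. Effective field theories (EFTs) with gravity were constructed in Refs. [5,6]. Eby et al. included special-relativistic corrections but omitted the post-Newtonian ones [7]. Higher terms of the potential have been treated with Gaussian trial functions [8], and Chavanis proposed an interpolation between the Newtonian and relativistic limits [9].

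The most complete comparison is that of Arabameri, Arias, Colipí-Marchant and Schiappacasse [1]. They computed the quartic maximum mass in SP, in the first- and second-order EFTs of Ref. [5], and in full GR for $4\le|\tilde\lambda|\le700$. They summarized the results by fits and tested the cosine potential in GR. They left open whether the anharmonic correction is larger in SP than in GR.

In this work we derive the accuracy map for all even potentials at once, through second order in $\delta$. We also prove the sign of its leading term and answer the question about anharmonicity. The averaged action that we use is familiar from oscillon theory [6,10], and the idea of locating a relativistic instability from the Newtonian marginal mode goes back to Chandrasekhar [11]. To our knowledge, the expansion of the maximum mass, the bound and the values of the coefficients are new.

## II. Relativistic Corrections from the Averaged Action

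We set $m=M_{\rm Pl}=1$ and take

$$V=\frac{\phi^2}{2}+\frac{\tilde\lambda\phi^4}{4!}+\frac{s_6\tilde\lambda^2\phi^6}{6!}+\frac{s_8\tilde\lambda^3\phi^8}{8!}+\dots,\qquad\tilde\lambda=-\frac1\delta . \tag{2}$$

The numbers $s_n$ are held fixed as $\delta\to0$. The cosine potential has $s_6=s_8=1$. As in Refs. [4,5], the star is the periodic core described by an asymptotic series. Its radiative tail is exponentially small and does not enter that series [4].

### A. The ADM mass

For $ds^2=-e^{2\Phi}dt^2+e^{-2\Psi}d\mathbf r^2$, the Einstein–scalar Lagrangian including the ADM surface term is

$$L=\int d^3r\Big\{e^{-\Phi-3\Psi}\big[\tfrac12(\partial_t\phi)^2-3(\partial_t\Psi)^2\big]-e^{\Phi-\Psi}\big[2\nabla\Phi\cdot\nabla\Psi-|\nabla\Psi|^2+\tfrac12|\nabla\phi|^2\big]-e^{\Phi-3\Psi}V\Big\}. \tag{3}$$

Let $F(\omega)=-\langle L\rangle$ be the period average on the star of frequency $\omega$. In terms of $\tau=\omega t$ we have $L=\omega^2\mathcal T-\mathcal U$. The average is stationary in the fields, so only the explicit $\omega$ contributes to $dF/d\omega$. Hence $F-\omega\,dF/d\omega=\langle\omega^2\mathcal T+\mathcal U\rangle$.

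By the $\Phi$ equation, the density of $\omega^2\mathcal T+\mathcal U$ equals $2\nabla\cdot(e^{\Phi-\Psi}\nabla\Psi)$. Since $\Psi\to-M/8\pi r$, its integral is the ADM mass:

$$M=F-\omega\frac{dF}{d\omega}. \tag{4}$$

### B. Expansion in the coupling

Define $\varepsilon=2\delta$, $\omega=1-\varepsilon\mu$ and $x=\sqrt{2\varepsilon}\,r$. In this gauge the harmonics have the orders [4,5]

$$\phi=2\sqrt2\,\varepsilon\,(u\cos\tau+\varepsilon h\cos3\tau),\quad \Phi=-\varepsilon W+\varepsilon^2b\cos2\tau,\quad \Psi=-\varepsilon W+\varepsilon^2(Z+\psi\cos2\tau). \tag{5}$$

Higher harmonics first affect $F$ at relative order $\varepsilon^3$.

We write $\rho=u^2$. An integral without limits means $\int_0^\infty x^2dx$, a prime means $d/dx$, and a dot means $d/d\mu$. Averaging Eq. (3) gives $F=4\pi\sqrt2\,\varepsilon^{3/2}\mathcal F$, where $\mathcal F=\int(\ell_0+\varepsilon\ell_1+\varepsilon^2\ell_2+\dots)$ and

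$$\ell_0=u'^2+\tfrac12W'^2+(\mu-W)\rho-\tfrac12\rho^2,$$

$$\ell_1=-(3W^2-4\mu W+\tfrac12\mu^2)\rho-W\rho^2+o,\qquad o=\tfrac29s_6\rho^3+\tfrac32\psi(\psi-\rho)-4h^2-\tfrac23u^3h .$$

The density $\ell_2$ is given in Appendix A. At leading order we recover the SP system,

$$\Delta u=(\mu-W-\rho)u,\qquad \Delta W=-\rho. \tag{6}$$

The fields $h$ and $\psi$ enter $\ell_1$ algebraically, with stationary values $h=-u^3/12$ and $\psi=\rho/2$. Then $\ell_1$ becomes

$$v_1=-(3W^2-4\mu W+\tfrac12\mu^2)\rho-(W+\tfrac38)\rho^2+\sigma\rho^3,\qquad\sigma=\frac{1+8s_6}{36}. \tag{7}$$

For $s_6=0$ this reproduces the first-order equations of Ref. [5], up to a constant rescaling of the amplitude.

Expand the stationary value as $\mathcal F_0+\varepsilon\mathcal F_1+\varepsilon^2\mathcal F_2+\dots$. Perturbation theory about a solution of Eq. (6) gives

$$\mathcal F_1=\int v_1,\qquad \mathcal F_2=\int\Big[v_2+\tfrac12Z'^2+\tfrac12\big(u_1\partial_uv_1+W_1\partial_Wv_1\big)\Big]. \tag{8}$$

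The quantities $v_2$, $Z$, $u_1$ and $W_1$ are given in Appendix A.

### C. The Newtonian branch

Our input consists of the following standard properties of Eq. (6), found numerically and by the turning-point method in Ref. [2]:

- The positive, decreasing solutions form a smooth branch in $\mu$.
- The norm $\nu=\int\rho$ has a nondegenerate maximum at some $\mu_*$.
- The second variation of the energy at fixed $\nu$ is nonnegative for $\mu\le\mu_*$.

In our units, the values of Ref. [2] are $\mu_*\simeq0.72$ and $\rho(0)\simeq1.00$. Also $A=8\pi\nu(\mu_*)$.

Define

$$T=\int u'^2,\quad P=\int W\rho,\quad Q=\int\rho^2,\quad I=\int W^2\rho,\quad J=\int W\rho^2,\quad S=\int\rho^3 .$$

Stationarity under changes of amplitude and of scale gives $T+\mu\nu=P+Q$ and $4T=P+3Q$. Therefore

$$4\mu\nu=3P+Q,\qquad\mathcal F_0=2\mu\nu-P. \tag{9}$$

Together with $\dot{\mathcal F}_0=\nu$, these imply $\dot P=\nu+2\mu\dot\nu$ and $\dot Q=\nu-2\mu\dot\nu$. In particular,

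$$\dot P=\dot Q=\nu\qquad\text{at }\mu_* . \tag{10}$$

## III. Maximum-Mass Scaling and Accuracy

### A. The expansion coefficients

Equation (4) gives

$$\frac{M}{8\pi\sqrt\delta}=\nu+\varepsilon\big(\dot{\mathcal F}_1+\mathcal F_0-\mu\nu\big)+\varepsilon^2\big(\dot{\mathcal F}_2+\mathcal F_1-\mu\dot{\mathcal F}_1\big)+O(\varepsilon^3).$$

At $\mu_*$, the derivative of the first bracket is $\ddot{\mathcal F}_1$. The maximum therefore moves to $\mu_*-\varepsilon\ddot{\mathcal F}_1/\ddot\nu$, and this shift adds $-\varepsilon^2\ddot{\mathcal F}_1^{\,2}/2\ddot\nu$ to its height.

By Eq. (7),

$$\mathcal F_1=-3I-J+\sigma S+4\mu P-\tfrac12\mu^2\nu-\tfrac38Q .$$

Differentiating and using Eqs. (9) and (10), we obtain our main result:

$$\boxed{\ \frac{M_{\rm SP}}{M_{\rm GR}}=1+c_1\delta+c_2\delta^2+O(\delta^3)\ } \tag{11}$$

$$c_1=\frac34-8\mu+\frac2\nu\big(3\dot I+\dot J-3P-\sigma\dot S\big), \tag{12}$$

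$$c_2=c_1^2-\frac4\nu\Big(\dot{\mathcal F}_2+\mathcal F_1-\mu\dot{\mathcal F}_1-\frac{\ddot{\mathcal F}_1^{\,2}}{2\ddot\nu}\Big). \tag{13}$$

All quantities on the right are evaluated at $\mu_*$. Equations (12) and (13) are the exact coefficients of the series. The potential enters $c_1$ only through $s_6$, and $c_2$ only through $s_6$ and $s_8$.

### B. The sign of the correction

Equation (12) contains terms of both signs, so the direction of the shift is not evident. In Appendix B we prove that the marginal mode at $\mu_*$ is a contraction whose fractional displacement never increases outward. Together with related monotonicity properties, this yields

$$\dot I\ge2P,\qquad \dot J\ge P+\tfrac12Q,\qquad0<\dot S\le3\rho(0)\,\nu,\qquad P\ge3Q. \tag{14}$$

By Eq. (9), $8\mu\nu=6P+2Q$, and so $c_1\ge\frac34+(2P-Q)/\nu-2\sigma\dot S/\nu$. The inequality $P\ge3Q$ is equivalent to $2P-Q\ge2\mu\nu$. Hence

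$$c_1\ \ge\ \frac34+2\mu_*-\frac{\rho(0)}6\max(0,\,1+8s_6). \tag{15}$$

No trial function is used in this bound. It has three consequences.

- If $s_6\le-1/8$, then $c_1>3/4$ whatever the values of $\mu_*$ and $\rho(0)$.
- With the published $\mu_*$ and $\rho(0)$, we have $c_1>0$ for all $s_6\le1.5$. For these potentials, SP overestimates the maximum mass at all sufficiently large $|\tilde\lambda|$.
- Since $\dot S>0$, the coefficient $c_1$ decreases strictly with $s_6$.

### C. Comparison with full general relativity

In Appendix C we evaluate Eqs. (12) and (13) by the Rayleigh–Ritz method:

$$c_1\simeq3.75-0.47s_6,\qquad c_2\simeq-0.60+5.65s_6-2.0s_6^2+0.23s_8 . \tag{16}$$

These decimals are variational estimates, not bounds. For the quartic theory they give

$$M_{\rm GR}\simeq\frac{50.893\,|\tilde\lambda|^{-1/2}}{1+3.75/|\tilde\lambda|-0.60/\tilde\lambda^2}. \tag{17}$$

No relativistic data enter this formula. Table I compares it with the results of Ref. [1].

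**Table I.** Maximum masses, and percentage errors relative to full GR. All columns except those for Eq. (17) are taken or computed from Ref. [1].

| $\lvert\tilde\lambda\rvert$ | Full GR | Eq. (17) | SP error | 1st-order EFT error | 2nd-order EFT error | Fit error | Eq. (17) error |
|---|---|---|---|---|---|---|---|
| 4 | 13.6727 | 13.393 | 86.1 | 17.7 | 3.61 | 3.0 | −2.05 |
| 10 | 11.7452 | 11.756 | 37.0 | 5.75 | 1.08 | −0.75 | 0.09 |
| 20 | 9.5888 | 9.595 | 18.7 | 1.94 | 0.23 | −1.54 | 0.07 |
| 40 | 7.3566 | 7.360 | 9.39 | 0.60 | −0.27 | −1.23 | 0.04 |
| 100 | 4.9054 | 4.9056 | 3.76 | 0.11 | −0.01 | −0.65 | 0.00 |
| 700 | 1.9133 | 1.9133 | 0.54 | −0.01 | 0.00 | −0.11 | 0.00 |

At every tabulated coupling, Eq. (17) is at least as accurate as the second-order EFT. It places the 1% threshold of SP at $|\tilde\lambda|\simeq375$, compared with the numerical value 379.

The fits of Refs. [1,9] have the form $M_0/\sqrt{1+(M_0/A)^2|\tilde\lambda|}$, which implies $c_1=A^2/2M_0^2$. The full-GR fit $M_0=16.907$ of Ref. [1] gives $c_1=4.53$, about 20% too large. This explains why that fit lies below the data for $|\tilde\lambda|\ge10$.

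### D. Dependence on the potential

The leading-order chiral potential of the QCD axion is [12]

$$V\propto1-\sqrt{1-4\beta\sin^2(\phi/2f_a)},\qquad\beta=\frac z{(1+z)^2},\qquad z=\frac{m_u}{m_d}.$$

Its Taylor expansion gives

$$\gamma=1-3\beta,\qquad s_6=\frac{1-15\beta+45\beta^2}{\gamma^2},\qquad s_8=\frac{1-63\beta+630\beta^2-1575\beta^3}{\gamma^3}.$$

**Table II.** The accuracy map for three potentials, with $z=0.48$ for QCD. The last column is the decay constant at which Eq. (1) errs by 1%.

| Potential | $\gamma$ | $s_6$ | $s_8$ | $c_1$ | $c_2$ | $f_a$ (GeV) |
|---|---|---|---|---|---|---|
| Quartic | 1 | 0 | 0 | 3.75 | −0.6 | $1.26\times10^{17}$ |
| Cosine | 1 | 1 | 1 | 3.28 | 3.3 | $1.34\times10^{17}$ |
| QCD | 0.343 | −1.07 | 21.7 | 4.25 | −4.0 | $6.9\times10^{16}$ |

At fixed small $\delta$, the cosine potential raises the maximum mass above the quartic value, whereas the QCD potential lowers it.

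We can now compare the anharmonic corrections in SP and in GR. The SP system with the time-averaged cosine potential has $v_1=\frac29\rho^3$ and $v_2=-\frac1{18}\rho^4$, and its mass is proportional to $\nu$. Its expansion thus consists of the $s_6$ term at first order and the $s_6^2$ and $s_8$ terms at second order. Using Eq. (C3), we find

$$\frac{M^{\cos}}{M^{\rm quart}}\simeq\begin{cases}1+0.47\delta+2.0\,\delta^2&\text{in SP},\\[2pt]1+0.47\delta-5.4\,\delta^2&\text{in GR}.\end{cases} \tag{18}$$

The two corrections are exactly equal at first order, with coefficient $4\dot S/9\nu$. At second order the SP correction is the larger one. In GR the shift is about 1% at $|\tilde\lambda|=20$, consistent with the percent-level effect reported in Ref. [1].

## IV. Discussion and Summary

The main findings are as follows.

- Through second order, the relativistic maximum mass for any even attractive potential is given by Eqs. (11)–(13).
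- The leading correction obeys the bound (15), which fixes its sign for the quartic, cosine and QCD potentials.
- The evaluated quartic formula matches the published full-GR masses to 0.1% for $|\tilde\lambda|\ge10$ and to about 2% at $|\tilde\lambda|=4$.

### Phenomenological implications

For the QCD axion, the critical mass used in collapse and explosion estimates should be divided by

$$1+12.4\,(f_a/M_{\rm Pl})^2-34\,(f_a/M_{\rm Pl})^4 .$$

The correction is negligible at $f_a=10^{12}$ GeV. At $10^{17}$ GeV it is about 2%, more than three times the quartic value for $\gamma=1$.

### Scope and caveats

Equation (11) is an asymptotic expansion, and we do not claim that it converges. The accuracy of Eq. (17) at moderate coupling rests on the comparison in Table I. The QCD prediction has not been compared with full-GR numerics, which remain the reference for $|\tilde\lambda|\lesssim10$. We have not treated the radius $R_{95}$ or the lifetime.

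## Appendix A: Second-Order Terms

The $\varepsilon^2$ term of the averaged Lagrangian is

$$\begin{aligned}\ell_2={}&\big(-\tfrac{14}3W^3+8\mu W^2-2\mu^2W\big)\rho-W^2\rho^2+2Wo+(\mu-W)\big(9h^2-3\psi^2+\tfrac32\psi\rho\big)\\&+3\psi uh+\psi\rho^2-2\rho h^2+\tfrac23s_6u^5h-\tfrac1{18}s_8\rho^4+h'^2-\tfrac14\psi'^2-\tfrac12\psi u'^2\\&-\tfrac12Z'^2-Z\Sigma+\tfrac12b\big[-\Delta\psi+u'^2+(\mu-W)\rho+4uh-\tfrac23\rho^2\big],\end{aligned}$$

where $\Sigma=u'^2+\frac12W'^2+3(\mu-W)\rho-\frac32\rho^2$.

Corrections to $h=-u^3/12$ and $\psi=\rho/2$ affect $\mathcal F$ only at third order. With these values, the bracket multiplying $b$ equals $u[-\Delta u+(\mu-W-\rho)u]$. It vanishes by Eq. (6), so $b$ drops out.

Variation of $Z$ gives $\Delta Z=\Sigma$, and the $Z$ terms contribute $\frac12\int Z'^2$. By Eq. (6),

$$\Delta\big(Z-\tfrac14W^2-\tfrac12\rho\big)=\big(2\mu-\tfrac32W-\tfrac12\rho\big)\rho,\qquad Z(\infty)=0. \tag{A1}$$

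The remaining gradients sum to $(-\frac12\rho+\frac1{16}\rho^2)u'^2$. We remove them with the identity

$$(2k+1)\int\rho^ku'^2=\int(W+\rho-\mu)\rho^{k+1},$$

which follows from Eq. (6). This leaves

$$\begin{aligned}v_2={}&\big(-\tfrac{14}3W^3+8\mu W^2-2\mu^2W\big)\rho+\big(\tfrac16\mu-\tfrac{11}{12}W-W^2\big)\rho^2\\&+\big[\tfrac5{24}+\tfrac1{20}(\mu-W)+2\sigma W\big]\rho^3+\kappa\rho^4,\qquad\kappa=\tfrac1{80}-\tfrac1{72}(1+4s_6+4s_8).\end{aligned}$$

The last term of Eq. (8) is the usual second-order response. The decaying functions $u_1$ and $W_1$ solve

$$(-\Delta+\mu-W-3\rho)u_1-uW_1=-\tfrac12\partial_uv_1,\qquad-\Delta W_1-2uu_1=-\partial_Wv_1 . \tag{A2}$$

## Appendix B: The Marginal Mode

We work at $\mu_*$. Define

$$n(x)=\int_0^x\rho s^2ds,\qquad q=W+\rho-\mu,\qquad y=-\frac{xu'}u .$$

Then $W'=-n/x^2$, and $q$ is decreasing. Boundary terms at infinity vanish in what follows because $\rho$ decays exponentially.

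For a perturbation $u\chi$ with $\int\rho\chi=0$, half the second variation of the energy is

$$\mathcal H[\chi]=\int(\rho\chi'^2-2\rho^2\chi^2)-\frac12\int_0^\infty\frac{n_\chi^2}{x^2}dx\ \ge0,\qquad n_\chi=2\int_0^x\rho\chi s^2ds .$$

Differentiating Eq. (6) in $\mu$ shows that $\chi=\dot u/u$ has $\mathcal H=-\int\rho\chi=0$. This is the marginal mode.

### 1. The mode is a contraction

Write $\chi=\int_0^\infty w(s)\vartheta_s\,ds$, with $w=-\chi'$ and $\vartheta_s(x)=\mathbf 1_{x<s}-n(s)/\nu$. Then

$$\mathcal H=\int\rho w^2-\iint w(s)w(t)\mathcal K(s,t)\,ds\,dt,\qquad \mathcal K=2\int\rho^2\vartheta_s\vartheta_t+2\int_0^\infty\frac{g_sg_t}{x^2}dx .$$

Here $g_s(x)=n(\min(x,s))\,[\nu-n(\max(x,s))]/\nu>0$.

For $s\le t$, the product $\vartheta_s\vartheta_t$ is negative only on $(s,t)$, and

$$\int_0^t\vartheta_s\vartheta_t\,dn=n(s)\,[1-n(t)/\nu]^2>0 .$$

So all its partial integrals against $dn$ are positive. Since $\rho$ decreases, integration by parts gives $\int\rho^2\vartheta_s\vartheta_t\ge0$. Hence $\mathcal K>0$.

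If $w$ took both signs for a zero of $\mathcal H$, replacing $w$ by $|w|$ would make $\mathcal H$ negative. Thus $w$ has one sign, and $\dot n=2\int_0^\infty w(s)g_s\,ds$ has that sign strictly. The sign is positive because $\dot P=2\int_0^\infty|W'|\dot n\,dx=\nu$. We conclude that $\chi$ and $\dot W$ decrease and that $\dot n>0$.

The same argument shows that the zeros of $\mathcal H$ form a one-dimensional space. A homogeneous solution of Eq. (A2) would be orthogonal to $u$ and so would give such a zero. But $\dot u$ solves Eq. (A2) with the nonzero source $-u$. Hence there is no homogeneous solution, and Eq. (A2) is uniquely solvable.

### 2. Two monotone functions

Equation (6) gives $xy'=y^2-y+x^2q$. The Pohozaev function $\Pi=x\rho\,(xy'-\frac12x^2\rho)$ therefore satisfies

$$\Pi'=x^2\rho\,\big[2(W-\mu)+xW'+\tfrac12\rho\big].$$

The bracket decreases strictly, since $(2W+xW')'=W'-x\rho<0$. As $\Pi$ vanishes at $0$ and at $\infty$, it is positive in between:

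$$xy'>\tfrac12x^2\rho. \tag{B1}$$

Next we show that $R=\rho'/W'=2x\rho y/n$ decreases. Put $\alpha=x^2q/y$ and $\xi=x^3\rho/n$. Then $\Omega\equiv xR'/R=\alpha-y-\xi$, and

$$x\alpha'=\alpha(3-y-\alpha)+\frac{x^3q'}{y},\qquad x\xi'=\xi(3-2y-\xi).$$

Integrating $(x^3\rho)'=x^2\rho(3-2y)$ with $y$ increasing gives $\xi\ge3-2y$. At any zero of $\Omega$ we therefore have

$$x\Omega'=y(3-2y-\xi)+\frac{x^3q'}{y}-xy'<0 .$$

Near the origin, $\Omega\simeq[\frac35q''(0)/q(0)-\frac2{15}q(0)]x^2<0$. So $\Omega$ never reaches zero, and $R$ decreases.

### 3. The fractional displacement does not increase outward

Define $\eta$ by $n_\chi=x^3\rho\eta$, so that $2\chi=x\eta'+(3-2y)\eta$. A uniform contraction has $\eta=1$. Substituting and integrating by parts gives

$$\mathcal H=\int_0^\infty\big(\tfrac14x^4\rho\,\eta''^2+B\eta'^2+D\eta^2\big)dx,$$

$$B=\tfrac12x^2\rho\,(2-y+3xy'-x^2\rho),\qquad D=\tfrac12x^3\rho\,(\rho-W)' .$$

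The coefficient $D$ can be checked directly: a uniform contraction changes $-\Delta u/u-W-\rho$ by $W-\rho-2\mu$. Setting $\eta=1$ gives $\mathcal H=(P-3Q)/4$, which proves $P\ge3Q$.

For the marginal mode, $\eta>0$ by step 1. Its Euler–Lagrange equation, integrated once, reads

$$-\big(\tfrac14x^4\rho\,\eta''\big)'+B\eta'=\int_0^xD\eta\,ds. \tag{B2}$$

By step 2, $D=\frac12x^3\rho W'(R-1)$ changes sign at most once, from negative to positive. By Eq. (10), $\int_0^\infty D\eta\,dx=(\dot P-\dot Q)/4=0$. The right side of Eq. (B2) is therefore nonpositive.

Multiply Eq. (B2) by $\eta'_+=\max(\eta',0)$, integrate, and put $\zeta=x^2u\,\eta'_+$. Using $(x^2u)''=(2-3y+y^2-xy')u$, we obtain

$$\int_0^\infty\Big[\zeta'^2+\frac{(y-2)(y-3)+5xy'-2x^2\rho}{x^2}\,\zeta^2\Big]dx\le0 .$$

We have $(y-2)(y-3)\ge-\frac14$, and $5xy'>2x^2\rho$ by Eq. (B1). Hardy's inequality, $\int_0^\infty\zeta'^2dx\ge\frac14\int_0^\infty\zeta^2x^{-2}dx$, then forces $\zeta=0$. Hence $\eta'\le0$.

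### 4. The remaining inequalities in Eq. (14)

Let $\bar W(x)=n^{-1}\int_0^xW\,dn$, which is decreasing. Integration by parts gives

$$\dot P=2\int_0^\infty|W'|x^3\rho\,\eta\,dx,\qquad\dot I=2\int_0^\infty(W+\bar W)|W'|x^3\rho\,\eta\,dx .$$

With $\eta$ replaced by 1, these integrals equal $P$ and $2I$, by scaling. Both $\eta$ and $W+\bar W$ are nonincreasing, so Chebyshev's integral inequality gives $\dot I\ge2I\dot P/P=2I\nu/P$. Since $I\nu\ge P^2$, we get $\dot I\ge2P$.

Next, $\dot J=2\int W\rho\dot\rho+\int\rho^2\dot W$. The function $\rho^2(W-J/Q)$ integrates to zero and changes sign once, from positive to negative. Since $\dot\rho=2\rho\chi$ with $\chi$ decreasing,

$$2\int W\rho\dot\rho\ge\frac JQ\,\dot Q=\frac{J\nu}{Q}\ge P ,$$

where the last step is Chebyshev's inequality. Similarly, $\int\rho^2\dot W\ge(Q/\nu)\int\rho\dot W=Q/2$. Thus $\dot J\ge P+Q/2$.

Finally, $\dot S=6\int_0^\infty\rho|\rho'|\dot n\,dx$ and $\dot Q=2\int_0^\infty|\rho'|\dot n\,dx=\nu$. These give $0<\dot S\le3\rho(0)\nu$. ∎

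## Appendix C: Variational Evaluation

We vary the amplitude, scale and shape parameter $a$ of the profile $\rho=\exp(-a\sqrt{1+x^2})$, solving Poisson's equation exactly. At unit amplitude and scale,

$$\nu=\frac{K_2(a)}a,\qquad Q=\frac{K_2(2a)}{2a},\qquad S=\frac{K_2(3a)}{3a},\qquad T=\frac{a^2}4\Big[\nu-K_1(a)+\int_a^\infty K_0(t)\,dt\Big],$$

$$P=\frac{K_1(2a)}{a^2}+\frac{5K_2(2a)}{2a^3},\qquad J=\frac{K_1(3a)}{2a^2}+\frac{11K_2(3a)}{12a^3}.$$

Write $p$, $g$ and $\varrho$ for the equilibrium values of $P/\nu$, $Q/\nu$ and $P/3Q$. The stationarity conditions express them through these unit-profile integrals:

$$\varrho=\frac{\partial_a\ln(Q^2/T^3\nu)}{3\,\partial_a\ln(T\nu^3/P^2)},\qquad p=\frac{4TP}{3Q\nu(1+\varrho)},\qquad g=\frac p{3\varrho},\qquad\mu=\frac{3p+g}4. \tag{C1}$$

The equilibrium norm is $2\sqrt{Y\varrho}/(1+\varrho)$, where $Y=4T^2\nu^2/3PQ$.

**Second order.** Define the Coulomb form $C[f_1,f_2]=\int f_1(-\Delta)^{-1}f_2$, and let

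$$C_1=C[W\rho,W\rho],\qquad C_2=C[W\rho,\rho^2],\qquad C_3=C[\rho^2,\rho^2].$$

The response of $W$ at fixed $u$ contributes $-\frac12C[\partial_Wv_1,\partial_Wv_1]$. Adding $\int v_2$ and the $Z$ term from Eq. (A1) gives the direct part of $\mathcal F_2$:

$$\begin{aligned}\mathcal F_2^{\rm d}={}&-\tfrac{135}8C_1-\tfrac{21}4C_2-\tfrac38C_3+\tfrac{57}2\mu I-8\mu^2P-\mu Q+(\tfrac14+3\mu)J+(\tfrac58+\tfrac\mu{20})S\\&+\int\big[-\tfrac{17}4W^3\rho-\tfrac78W^2\rho^2-\tfrac14\rho W'^2+(2\sigma-\tfrac1{20})W\rho^3+\kappa\rho^4\big].\end{aligned} \tag{C2}$$

The response of $u$ follows from scaling. Within the trial family, $a$ is fixed by $\nu^4Q/P^3$, so $\mathcal F_1$ is a function of $\nu$, $P$ and $Q$. Its linearization shifts the coefficients in $T+\tilde\mu\nu-\frac12GP-\frac12\Lambda Q$ to

$$\tilde\mu=\mu+\varepsilon\,\partial_\nu\mathcal F_1,\qquad G=1-2\varepsilon\,\partial_P\mathcal F_1,\qquad\Lambda=1-2\varepsilon\,\partial_Q\mathcal F_1 .$$

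The stationary value of this functional is $G^{1/2}\Lambda^{-3/2}\mathcal F_0(\tilde\mu\Lambda/G)$. Its $\varepsilon^2$ coefficient is the response part $\mathcal F_2^{\rm r}$, and $\mathcal F_2=\mathcal F_2^{\rm d}+\mathcal F_2^{\rm r}$.

**Table III.** Variational data. Integrals without a Bessel form were evaluated by hand with the trapezoidal rule in $\theta$, where $x=\sinh\theta$, using steps of 1/2 and 1/4 and endpoint corrections.

| | $a=2.5$ | $a=2.75$ | $a=3$ | At $\mu_*$ | $d/d\mu$ |
|---|---|---|---|---|---|
| $\varrho$ | 0.95146 | 1.16694 | 1.41920 | 1.0264 | |
| $Y$ | 4.09909 | 4.11014 | 4.12178 | | |
| $\mu$ | 0.75530 | 0.67053 | 0.59418 | 0.7232 | 1 |
| $p$ | 0.90176 | 0.81631 | 0.73472 | 0.8700 | 1 |
| $g$ | 0.31592 | 0.23318 | 0.17257 | 0.2826 | 1 |
| $I/\nu p^2$ | 1.06887 | 1.06757 | 1.06640 | 1.0684 | 0.0154 |
| $J/\nu pg$ | 1.22275 | 1.21849 | 1.21470 | 1.2211 | 0.0504 |
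| $S/\nu g^2$ | 1.83824 | 1.81737 | 1.79915 | 1.8303 | 0.247 |
| $\int W^3\rho/\nu p^3$ | 1.2028 | 1.1989 | 1.1954 | 1.2013 | 0.046 |
| $\int W^2\rho^2/\nu p^2g$ | 1.5270 | 1.5162 | 1.5066 | 1.5229 | 0.128 |
| $\int W\rho^3/\nu pg^2$ | 2.408 | 2.371 | 2.338 | 2.394 | 0.44 |
| $\int\rho^4/\nu g^3$ | 4.241 | 4.130 | 4.035 | 4.199 | 1.32 |
| $\int\rho W'^2/\nu pg$ | 0.219 | 0.219 | 0.219 | 0.219 | 0.00 |
| $C_1/\nu p^3$ | 1.1520 | 1.1490 | 1.1463 | 1.1508 | 0.036 |
| $C_2/\nu p^2g$ | 1.3439 | 1.3367 | 1.3302 | 1.3412 | 0.086 |
| $C_3/\nu pg^2$ | 1.6454 | 1.6296 | 1.6158 | 1.6394 | 0.186 |

Quadratic interpolation of $\ln\varrho$ and $\ln Y$ places the maximum at $a=2.592$, with $\nu=2.0254$ and $\ddot\nu/\nu=-1.41$. For comparison, the numerical value is $A/8\pi=2.0250$. At this point,

$$\begin{aligned}&(\dot I,\dot J,\dot S)/\nu=(1.871,\ 1.420,\ 1.054),&&\mathcal F_1/\nu=-0.573+0.0325s_6,\\&\dot{\mathcal F}_1/\nu=-1.728+0.234s_6,&&\ddot{\mathcal F}_1/\nu=-2.20+1.393s_6,\\&\dot{\mathcal F}^{\rm d}_2/\nu=-15.82+0.564s_6-0.058s_8,&&\dot{\mathcal F}^{\rm r}_2/\nu=17.09-0.544s_6-0.132s_6^2 .\end{aligned} \tag{C3}$$

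Substitution in Eqs. (12) and (13) gives Eq. (16). Because $c_2$ involves sizable cancellations, it should not be trusted to better than a few tenths.

**An independent check.** The fixed-shape profile $u=(1+x)e^{-x}$ of Ref. [3] has

$$\nu=\tfrac74,\quad T=\tfrac34,\quad P=\tfrac{5373}{4096},\quad Q=\tfrac{437}{1024},\quad I=1.05139,\quad J=0.39259,\quad S=0.19536 .$$

Its turning point has $\varrho=1$, and there $(\dot I,\dot J,\dot S)=(2I,4J,6S)\,\nu/P$. Equation (12) then gives $c_1=3.71-0.49s_6$, close to Eq. (16).
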